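\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Isolated zeros of the zeta function]{A short proof that more than $65\%$ of the zeros of the Riemann zeta function are isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-trivial zero of the Riemann zeta function is $c$-isolated if the ordinates of all other zeros are more than $c$ mean spacings away from its own. Lamzouri proved that at least $65.52\%$ of the zeros are $c$-isolated for some $c>0$, and that at least $50.875\%$ are $1/6$-isolated. We deduce both statements from one elementary inequality, and obtain $65.6\%$ for $c=1/20$ and $58.1\%$ for $c=1/6$. The main step is an orthogonal projection which removes the zeros off the critical line, after which Montgomery's positivity argument applies. The proof uses only the Fej\'er kernel, needs no computer calculation, and does not appeal to the Riemann hypothesis.
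\end{abstract}

\maketitle

\section{Introduction}

Zeros of the Riemann zeta function are expected to repel one another, and one way to test this is to count those which have no close neighbor. Write $\rho_n=\beta_n+i\gamma_n$ for the non-trivial zeros with $\gamma_n>0$, repeated according to multiplicity and arranged by increasing ordinate. There are $N(T)\sim \frac{T}{2\pi}\log T$ of them up to height $T$, so their mean spacing is asymptotic to $2\pi/\log T$.

Assuming the Riemann hypothesis (RH), Montgomery \cite{Mo} deduced from his pair correlation theorem that at least two thirds of the zeros are simple. The pair correlation theorem itself can be proved without RH, as was shown by Aryan \cite{Ar} for the Fej\'er kernel and by Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST} in general. What is lost is the positivity of the terms in the sum over pairs of zeros. This obstacle was overcome by an argument found by Claude and presented by Alp\"oge and Furman \cite{AlFu}, which shows that more than two thirds of the zeros are simple and on the critical line. Lamzouri \cite{La1} then gave a proof based on a Hilbert space inequality for finite multisets.

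\subsection{Isolated zeros and consecutive gaps}
For $c>0$ put
$$
B_0(T,c):=\#\left\{n\geq 2:\ \gamma_n\leq T,\ \min(\gamma_{n+1}-\gamma_n,\gamma_n-\gamma_{n-1})>\frac{2\pi c}{\log T}\right\}.
$$
Answering a question of Gonek and Sahay \cite{GoSa}, Lamzouri \cite[Theorem 1.1]{La2} proved that the lower limit of $B_0(T,c)/N(T)$ is at least $0.6552\ldots$ for some unspecified $c>0$, and at least $0.50875$ for $c=1/6$. Ang\'on, Ross, Tang and Zhao \cite{ARTZ} independently obtained $0.345$ for $c=1/4$. We give a short proof of the following result, which contains these three bounds.

\begin{thm}\label{Thm:Main}
For every fixed $0<c\leq 1/4$ we have
$$
\liminf_{T\to\infty}\frac{B_0(T,c)}{N(T)}\geq 1-\frac{27}{80(1-7c^2)}.
$$
The right hand side exceeds $0.656$ for $c=1/20$, exceeds $0.581$ for $c=1/6$, and equals $2/5$ for $c=1/4$.
\end{thm}

Longer runs of gaps require only a few more lines.

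\begin{thm}\label{Thm:Runs}
Fix $k\geq 2$ and $0<c\leq 1/4$. Let $B_k(T,c)$ count the $n\leq N(T)$ such that $\gamma_{n+j}-\gamma_{n+j-1}>2\pi c/\log T$ for all $1\leq j\leq k$. Then
$$
\liminf_{T\to\infty}\frac{B_k(T,c)}{N(T)}\geq 1-\frac{27k}{160(1-7c^2)}.
$$
\end{thm}

For $(k,c)=(3,0.1458)$, $(4,0.1299)$ and $(5,0.1182)$ this gives the proportions $0.405$, $0.234$ and $0.064$, in place of $0.345$, $0.1812$ and $0.0175$ in \cite{La2}. We do not revisit the application in \cite{La2} to linear combinations of $L$-functions.

\begin{rem}
A computer-formalized proof of RH, obtained with Claude, was announced by Alp\"oge \cite{Al} in November 2026. Given RH, our theorems follow at once from Montgomery's, by keeping only the diagonal and the close pairs in a sum of non-negative terms. That deduction places the whole difficulty in the proof of RH, and we make no use of it. Beyond textbook facts, we quote only the pair correlation formula of \cite{BGST} and the mollified second moment behind Levinson's theorem, as proved by Young \cite{Yo}.
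\end{rem}

The framework of our proof is taken from earlier work. As in \cite{AlFu,La1}, the number of zeros and the pair correlation sum are the traces of a self-adjoint operator and of its square, and we apply $\lambda^2\geq 4\lambda-4$ on a subspace $U$ of small dimension. We write the operator in the form used by Ye \cite{Ye}. From \cite{La2} we borrow two further ideas: a zero with a close neighbor is detected by its projection on $U$, and neighbors far from the critical line are controlled by a density estimate.

The simplification comes from the choice of $U$. We put in $U$ the exponentials attached to the zeros on \emph{one side} of the critical line. On $U^\perp$ all zeros off the line then disappear, and we may discard off-diagonal terms just as Montgomery did. We also put in $U$ at most half of the critical zeros which have a close critical neighbor. A single estimate for the angle between two exponentials then covers every kind of neighbor, for all $c\leq 1/4$ at once.

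This replaces the nested subspaces, the analysis of pairs and triples, and the separate argument for small $c$ in \cite{La2}. Moreover, only zeros with $|\beta_n-1/2|>4/\log T$ cause any loss, and this loss is very small. We can therefore dispense with the Montgomery--Taylor kernel and its smoothing, with the computer maximization, and with Conrey's mollifier of length $T^{4/7-\varepsilon}$ \cite{Co}, which rests on estimates for sums of Kloosterman sums.

\section{A Hilbert space inequality for the crowded elements of a multiset}

Let $\mc Z$ be a multiset of $N$ complex numbers in which $z$ and $\overline z$ always have the same multiplicity. Repeated copies of a number are treated as different elements in all sums and counts. We write $y_+=\max(y,0)$ and put
$$
K(z):=\frac{\sin z}{z},\qquad S:=\sum_{z,w\in\mc Z}K(z-w)^2,
$$
with $K(0)=1$. Fix $0<a\leq 1$. Two different elements of $\mc Z$ are \emph{neighbors} if their real parts differ by at most $a$, and an element is \emph{crowded} if it has a neighbor.

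\begin{pro}\label{Pro:Crowded}
The number $M$ of crowded elements of $\mc Z$ satisfies
$$
\left(1-\frac{2a^2}{3}\right)M\leq S-N+\frac12\sum_{z\in\mc Z}(\im z-2)_+ .
$$
\end{pro}

Let $H$ be the span of the functions $e_z(u):=e^{izu}$, $z\in \mc Z$, in $L^2([-1,1],du/2)$. Then $\langle e_z,e_w\rangle=K(z-\overline w)$, and in particular $\|e_x\|=1$ for real $x$. Let $q$ be the number of $z\in\mc Z$ with $\im z>0$, and put $\varphi(r):=2r+r^2$.

\begin{lem}\label{Lem:Projection}
Let $U$ be a subspace of $H$ containing $e_z$ for all $z\in\mc Z$ with $\im z>0$. Let $P$ be the orthogonal projection on $U$, and put $r_x:=\|Pe_x\|^2$. Then
$$
S-N\geq 6q-4\dim U+\sum_{x\in\mc Z\cap\R}\varphi(r_x).
$$
\end{lem}

\begin{proof}
Define an operator on $H$ by $Af:=\sum_{z\in\mc Z}\langle f,e_{\overline z}\rangle e_z$. It is self-adjoint by the symmetry of $\mc Z$, and
$$
\tr A=\sum_{z}\langle e_z,e_{\overline z}\rangle=N,\qquad
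\tr (A^2)=\sum_{z,w}\langle e_z,e_{\overline w}\rangle\langle e_w,e_{\overline z}\rangle=S.
$$
Put $Q:=I-P$, $A_1:=PAP$ and $A_2:=QAQ$. Since $S$ is the squared Hilbert--Schmidt norm of $A$, dropping the two off-diagonal blocks gives $S\geq \tr(A_1^2)+\tr(A_2^2)$.

If $z$ is not real, then one of $Qe_z$ and $Qe_{\overline z}$ is zero. Hence $A_2f=\sum_x\langle f,Qe_x\rangle Qe_x$, where $x$ runs only over the $N-2q$ real elements of $\mc Z$. As $\|Qe_x\|^2=1-r_x$, we find that
$$
\tr A_2=\sum_x(1-r_x),\qquad
\tr(A_2^2)=\sum_{x,x'}|\langle Qe_x,Qe_{x'}\rangle|^2\geq\sum_x(1-r_x)^2 .
$$
Applying $\lambda^2\geq4\lambda-4$ to the eigenvalues of $A_1$ on $U$, we also have
$$
\tr(A_1^2)\geq 4\tr A_1-4\dim U=4N-4\sum_x(1-r_x)-4\dim U.
$$
The lemma follows on adding these bounds, since $(1-r)^2-4(1-r)=\varphi(r)-3$.
\end{proof}

Next we bound the angle between two exponentials. Put $\tau(y):=(\tanh y)/y$, with $\tau(0)=1$.

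\begin{lem}\label{Lem:Angle}
If $x\in\R$, $|x-\re z|\leq a$ and $y=\im z\geq0$, then
\begin{equation}\label{Eq:Angle}
\frac{|\langle e_x,e_z\rangle|^2}{\|e_z\|^2}\geq\left(1-\frac{a^2}{3}\right)\tau(y).
\end{equation}
Moreover, for all $y\geq 0$ we have
\begin{equation}\label{Eq:Tau}
\varphi(\tau(y))\geq 1-\tfrac14(y-2)_+ .
\end{equation}
\end{lem}

\begin{proof}
With $t=x-\re z$, the left hand side of \eqref{Eq:Angle} is $|K(t+iy)|^2/K(2iy)$. For $m\geq1$, taking the real part gives
$$
\left|1-\frac{(t+iy)^2}{m}\right|\geq1-\frac{t^2}{m}+\frac{y^2}{m}\geq\left(1-\frac{t^2}{m}\right)\left(1+\frac{y^2}{m}\right)\geq 0.
$$
Multiplying over $m=(\pi j)^2$, $j\geq 1$, we get $|K(t+iy)|\geq K(t)K(iy)$. Now \eqref{Eq:Angle} follows from $K(t)\geq1-t^2/6$ and $K(iy)^2/K(2iy)=\tau(y)$.

For \eqref{Eq:Tau}, note that $\tau$ is decreasing and that $\tanh 2.3>0.98$, because $e^{4.6}>99$. If $y\leq2.3$, then $\tau(y)>0.42$ and so $\varphi(\tau(y))>1$. If $y>2.3$, then $\tau(y)>0.98/y$. Since $\varphi(r)\geq2.6r-0.09$, the AM--GM inequality gives
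\[
\varphi(\tau(y))+\frac y4\geq\frac{2.548}{y}+\frac y4-0.09\geq\sqrt{2.548}-0.09>\frac32. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:Crowded}]
Put $\delta=a^2/3$. Let $\mc R$ consist of the real elements which have a real neighbor, and $\mc E$ of the other crowded real elements. A non-real element is a neighbor of its conjugate, so $M=2q+|\mc R|+|\mc E|$.

There is a subset $\mc D\subset\mc R$ with $|\mc D|\leq|\mc R|/2$ such that every element of $\mc R\setminus\mc D$ has a neighbor in $\mc D$. Indeed, following Ore \cite{Or}, take a maximal subset of $\mc R$ containing no two neighbors. Every element of this subset has a neighbor in its complement in $\mc R$, and vice versa, so the smaller of the two will do.

Let $U$ be spanned by the $e_z$ with $z\in\mc D$ or $\im z>0$. Then $\dim U\leq q+|\mc D|$, and Lemma \ref{Lem:Projection} gives
\begin{equation}\label{Eq:Split}
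S-N\geq 2q+\Big(\sum_{x\in\mc R}\varphi(r_x)-4|\mc D|\Big)+\sum_{x\in\mc E}\varphi(r_x).
\end{equation}
Observe that $r_x\geq|\langle e_x,e_z\rangle|^2/\|e_z\|^2$ whenever $e_z\in U$.

For $x\in\mc D$ we have $\varphi(r_x)=3$. For $x\in\mc R\setminus\mc D$, the case $y=0$ of \eqref{Eq:Angle} gives $\varphi(r_x)\geq\varphi(1-\delta)\geq3-4\delta$. Thus the term in parentheses in \eqref{Eq:Split} is at least
$$
(3-4\delta)(|\mc R|-|\mc D|)-|\mc D|\geq(1-2\delta)|\mc R|.
$$
For each $x\in\mc E$ choose a neighbor $z$ with $y=\im z>0$. By Lemma \ref{Lem:Angle},
$$
\varphi(r_x)\geq(1-\delta)^2\varphi(\tau(y))\geq1-2\delta-\tfrac14(y-2)_+ .
$$
The elements of $\mc E$ are more than $a$ apart, so no $z$ is chosen more than twice. Inserting these bounds in \eqref{Eq:Split}, we obtain
\[
S-N\geq(1-2\delta)M-\frac12\sum_{z\in\mc Z}(\im z-2)_+ . \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{Thm:Main} and \ref{Thm:Runs}}

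Put $L=\log T$. We shall apply Proposition \ref{Pro:Crowded} to the multiset
$$
\mc Z_T:=\left\{\frac{L}{2i}\left(\rho_n-\frac12\right):\ \gamma_n\leq T\right\}.
$$
The element attached to $\rho_n$ has real part $\gamma_nL/2$ and imaginary part $(1/2-\beta_n)L/2$. The symmetry $\rho\mapsto1-\overline\rho$ of the zeros makes $\mc Z_T$ invariant under conjugation. The two sums in the proposition are estimated by standard arguments.

\subsection{The pair correlation sum}
Let $W(u)=4/(4-u^2)$ and
$$
F(\alpha):=\frac{2\pi}{TL}\sum_{\gamma_m,\gamma_n\leq T}T^{\alpha(\rho_m-\rho_n)}W(\rho_m-\rho_n).
$$
By \cite[Theorem 1]{BGST} we have, unconditionally and uniformly for $|\alpha|\leq1$,
\begin{equation}\label{Eq:Montgomery}
F(\alpha)=(1+o(1))LT^{-2|\alpha|}+|\alpha|+o(1).
\end{equation}
The weight $W$ is removed in \cite[Section 3]{La1} for smooth test functions. For the Fej\'er kernel no smoothing is needed.

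\begin{lem}\label{Lem:Pair}
For the multiset $\mc Z_T$ we have $S=(4/3+o(1))N(T)$.
\end{lem}

\begin{proof}
For $u=\rho_m-\rho_n$, the corresponding term $J:=K(uL/(2i))^2$ of $S$ satisfies
$$
J=\int_{-1}^1(1-|\alpha|)T^{\alpha u}\,d\alpha\qquad\text{and}\qquad u^2J=\frac{T^u+T^{-u}-2}{L^2}.
$$
Summing the identity $J=W(u)J-\frac14W(u)u^2J$ over $m$ and $n$ gives
$$
\frac{2\pi}{TL}\,S=\int_{-1}^1(1-|\alpha|)F(\alpha)\,d\alpha-\frac{F(1)+F(-1)-2F(0)}{4L^2}.
$$
By \eqref{Eq:Montgomery}, the integral is $1+1/3+o(1)$ and the last term is $O(1/L)$.
\end{proof}

\subsection{Zeros far from the critical line}
Fix $0<\theta<1/2$ and a real polynomial $p$ with $p(0)=0$ and $p(1)=1$. For $Y=X^\theta$ and real $\eta\ll1/\log X$, put
$$
G(s):=\zeta(s)\sum_{h\leq Y}\frac{\mu(h)}{h^{s-\eta}}\,p\left(\frac{\log (Y/h)}{\log Y}\right).
$$
Then, uniformly in $\eta$ as $X\to\infty$,
\begin{multline}\label{Eq:Levinson}
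\frac2X\int_{X/2}^X\left|G\left(\tfrac12+\eta+it\right)\right|^2dt\\
\leq1+\frac1\theta\int_0^1X^{-2\eta v}\,dv\int_0^1\big(p'(u)-\eta\,p(u)\log Y\big)^2du+o(1).
\end{multline}
This is \cite[Lemma 3]{Yo} with both shifts equal to $\eta$, the weight being the smooth majorant of $[X/2,X]$ chosen in Section 2 of that paper. We use it in the manner of Selberg's density theorem \cite{Se}.

\begin{lem}\label{Lem:Density}
We have $\sum_{z\in\mc Z_T}(\im z-2)_+\leq(1/120+o(1))N(T)$.
\end{lem}

\begin{proof}
Take $p(u)=u^2$, $\eta=4/L$ and $\sigma=1/2+\eta$, and let $T/L^2\leq X\leq T$. Then $\eta\log X\to4$ uniformly, so the right hand side of \eqref{Eq:Levinson} tends to
$$
1+\frac{1-e^{-8}}{8\theta}\int_0^1(2u-4\theta u^2)^2\,du .
$$
At $\theta=1/2$ this equals $1+(1-e^{-8})/30$, so we may fix $\theta<1/2$ for which it is less than $1+1/30$.

The Dirichlet polynomial in $G$ has bounded coefficients, the first of which is $1$. Hence $G(s)=1+O(2^{-\re s})$ for $\re s\geq3$, while $G(s)\ll T^{O(1)}$ for $\re s\geq0$ and $1\leq\im s\leq2T$. As usual, Jensen's formula then bounds the horizontal integrals of $\arg G$ in Littlewood's lemma by $O(L)$ (see \cite[\S\S9.4 and 9.9]{Ti}). Every zero of $\zeta$ is a zero of $G$, so for large $T$ Littlewood's lemma gives
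$$
2\pi\sum_{X/2<\gamma_n\leq X}(\beta_n-\sigma)_+\leq\int_{X/2}^X\log|G(\sigma+it)|\,dt+O(L)\leq\frac1{60}\cdot\frac X2+O(L),
$$
where we used $\log|G|\leq(|G|^2-1)/2$. We sum this over $X=T/2^j\geq T/L^2$, $j\geq 0$. There are $O(T/L)$ remaining zeros, and therefore
$$
\sum_{\gamma_n\leq T}(\beta_n-\sigma)_+\leq\frac{T}{120\pi}+o(T).
$$
By the symmetry of $\mc Z_T$, the sum in the lemma is $L/2$ times the left hand side.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}
Apply Proposition \ref{Pro:Crowded} to $\mc Z_T$ with $a=\pi c<1$. Two zeros are then neighbors exactly when their ordinates differ by at most $2\pi c/L$. Since $2\pi^2/3<7$, Lemmas \ref{Lem:Pair} and \ref{Lem:Density} yield
\begin{equation}\label{Eq:Final}
(1-7c^2)M\leq\left(\frac13+\frac1{240}+o(1)\right)N(T)=\left(\frac{27}{80}+o(1)\right)N(T).
\end{equation}
Every $\rho_n$ with $1<n<N(T)$ which is not crowded is counted by $B_0(T,c)$. Thus $B_0(T,c)\geq N(T)-M-2$, and the theorem follows. \qed

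\subsection{Proof of Theorem \ref{Thm:Runs}}
We count as in \cite[Section 7]{ARTZ}. The $M$ crowded zeros fall into maximal runs of at least two consecutive zeros, joined by gaps of size at most $2\pi c/L$. A run of $m$ zeros contains $m-1$ such gaps, and these meet at most $m+k-2\leq km/2$ blocks of $k$ consecutive gaps. Hence $B_k(T,c)\geq N(T)-k-kM/2$, and we conclude by \eqref{Eq:Final}. \qed

\end{document}
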